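\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\acl{\mathrm{acl}}
\def\DCF{\mathrm{DCF}_0}
\def\tp{\mathrm{tp}}
\def\alg{\mathrm{alg}}
\def\aff{\mathrm{aff}}
\def\ld{\mathrm{log}\delta\,}
\def\td{\operatorname{trdeg}}
\def\Lie{\operatorname{Lie}}
\def\ord{\operatorname{ord}}
\def\C{\mathcal C}
\def\U{\mathcal U}
\def\OO{\mathcal O}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\g{\mathfrak g}
\def\Kr{K^{\mathrm r}}
\def\Kc{K^{\mathrm c}}

\begin{document}

\title[Prescribing the analyses of a type]
{Prescribing the analyses of a type in differentially closed fields}
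\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin proved that in $\DCF$ every finite sequence of positive integers is the $U$-type of a canonical analysis in the constants. This is strengthened in three ways. The analysis can be made the only nondegenerate analysis of its type, of any length; more generally, every finite distributive lattice, with arbitrary positive weights, is the lattice of algebraically closed subsets of an analysable type. The pairs of sequences that occur as the $U$-types of the analyses by reductions and by coreductions of one type are characterised. Finally, the binding group actions that can follow a given first step in a canonical analysis are determined, over an arbitrary base. The main tool is a solution of the inverse differential Galois problem for connected groups that is preserved under forking.
\end{abstract}
\maketitle

\tableofcontents

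\section{Introduction}
\noindent
A differential equation is \emph{analysable in the constants} if its generic solution can be reached in finitely many steps, each almost internal to the field of constants $\C$. There are usually many ways to choose the steps. One may take as much as possible at each stage starting from the bottom, which gives the analysis \emph{by reductions}, or starting from the top, which gives the analysis \emph{by coreductions}. Both have minimal length. When they agree there is no other analysis of that length, and the analysis is called \emph{canonical}. This paper is about how freely the analyses of a type can be prescribed.

The basic example is $\delta(\delta x/x)=0$, which has a canonical analysis with two steps of rank one. Jin \cite{jin} showed that for any positive integers $n_1,\dots,n_\ell$ some type over $\Q^{\alg}$ has a canonical analysis of \emph{$U$-type} $(n_1,\dots,n_\ell)$, meaning that the $i$th step has $U$-rank $n_i$. The binding groups in his construction are tori, and his types have other, longer, analyses as soon as some $n_i>1$. Later work has studied when a two-step analysis collapses \cite{jinmoosa, jjp}, and the structure of a single step over constant parameters \cite{jm}. We know of no earlier strengthening of Jin's existence theorem. We give three.

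First, one can prescribe the binding groups of the steps and not merely their ranks. Fix any base and any first step. If that step does not lie inside $\C$, then \emph{every} finite sequence of faithful transitive actions of nontrivial connected algebraic groups, linear or not, defined over its field of constants, occurs in the later steps of a canonical analysis. If it does lie inside $\C$ then there is an obstruction, which concerns only the second group, and we determine it exactly. This is Theorem \ref{groups}.

Secondly, one can prescribe all the analyses at once. In Section \ref{sposet} we attach to each finite partial order with positive integer weights a type over $\Q^{\alg}$ whose algebraically closed subsets correspond exactly to the downsets. Ranks are given by the weights, and the almost internal steps are the antichains. A chain yields a type of any given $U$-type with exactly one nondegenerate analysis (Corollary \ref{unique}).

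Thirdly, we show in Section \ref{spairs} that sequences of positive integers $(n_1,\dots,n_\ell)$ and $(m_1,\dots,m_\ell)$ are the $U$-types of the analyses by reductions and by coreductions of some type if and only if
$$m_1+\dots+m_t\leq n_1+\dots+n_t\quad\text{for all }t,\text{ with equality for }t=\ell.$$
Jin's theorem is the case in which the two sequences coincide.

All three results rest on Theorem \ref{full}. Given a proper extension $K/k$ of algebraically closed differential fields of finite transcendence degree, with $K\not\subseteq\C$, it provides an equation over $K$ with a prescribed connected Galois group that does not drop over $MK$, for \emph{any} algebraically closed differential field $M\supseteq k$ not containing $K$. Realising connected groups over one fixed field such as $\mathbb C(x)$ is classical \cite{kovacic, ms}; the point here is the uniformity in $M$. It comes from a result on omitted values proved in Section \ref{somit}.

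\section{Analysability and binding groups}\label{sprel}
\noindent
We work in a sufficiently saturated model $(\U,\delta)$ of $\DCF$, and refer to \cite{pillay} for stability theory. A \emph{closed field} is a small algebraically closed differential subfield of $\U$, and a \emph{model} is a small differentially closed one. Juxtaposition of fields denotes the compositum, and $C_K:=K\cap\C$. The words \emph{generic} and \emph{free} always have their field-theoretic meaning.

A finite rank type $\tp(a/k)$ over a closed field is described, up to interalgebraicity, by the extension $L=\acl(ka)$, which has finite transcendence degree over $k$. Internality always means internality to $\C$. Thus, for $F$ closed, a tuple $b$ is \emph{almost internal} over $F$ if $b\in\acl(M\C)$ for some model $M\supseteq F$ independent from $b$ over $F$. Moving $M$ by an automorphism over $Fb$, we may take it independent over $F$ from any given small set. We call $L/k$ almost internal if $a$ is almost internal over $k$.

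An \emph{analysis} of $L/k$ is a chain $k=K_0\subseteq\dots\subseteq K_\ell=L$ of closed fields with each $K_i/K_{i-1}$ almost internal. It is \emph{nondegenerate} if the inclusions are strict, and its \emph{$U$-type} is $(U(K_i/K_{i-1}))_{i=1}^\ell$. For analysable extensions, $U$-rank equals transcendence degree. An analysis is \emph{canonical} if it is the only one of minimal length. The \emph{reduction} of $L$ over $k$ is the largest closed intermediate field that is almost internal over $k$. The \emph{coreduction} is the smallest one over which $L$ is almost internal.

\begin{fact}[Section 4 of \cite{jin}]\label{jinfact}
Let $L/k$ be analysable of finite rank, with minimal length of an analysis $\ell$. There are analyses $(\Kr_i)_{i\le\ell}$ and $(\Kc_i)_{i\le\ell}$, by reductions and by coreductions, in which $\Kr_i$ is the reduction of $L$ over $\Kr_{i-1}$ and $\Kc_{i-1}$ is the coreduction of $\Kc_i$ over $k$. Every analysis of length $\ell$ satisfies $\Kc_i\subseteq K_i\subseteq\Kr_i$. In particular, a nondegenerate analysis is canonical iff it is both by reductions and by coreductions.
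\end{fact}

Let $G$ be a connected algebraic group over the constants, with Lie algebra $\g$, and let $\ld g=\delta g\cdot g^{-1}$ be Kolchin's logarithmic derivative. By a \emph{solution} of $A\in\g(\U)$ we mean $g\in G(\U)$ with $\ld g=A$. The solutions form a coset $gG(\C)$, and there is one in every model over which $G$ and $A$ are defined. A point $x$ of a $G$-variety is \emph{horizontal} for $A$ if $\delta x=A\cdot x$. In that case $hx$ is horizontal for the gauge transform $h[A]:=\operatorname{Ad}(h)A+\ld h$.

\begin{fact}[Chapter VI of \cite{kolchin}]\label{kolchin}
Let $N$ be a small differential field with $C_N$ algebraically closed, $G$ a connected algebraic group over $C_N$, and $A\in\g(N)$. Some solution $g$ has $C_{N(g)}=C_N$. For any such $g$, the Galois group of $N(g)/N$ is an algebraic subgroup $H\leq G$ over $C_N$, the point $gH$ of $G/H$ is horizontal and $N$-rational, and
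$$\dim H=\td(N(g)/N)=\td(N\C(g)/N\C).$$
If $N$ is algebraically closed then $H$ is connected. If $N\subseteq\C$ then $H$ is conjugate to the smallest algebraic subgroup whose Lie algebra contains $A$, and so is commutative.
\end{fact}

We call $A$ \emph{full over $N$} if $H=G$, or equivalently if every solution is generic in $G$ over $N\C$. In that case no solution introduces new constants.

\begin{lemma}\label{interm}
Suppose $A$ is full over a closed field $K$ and $g$ is a solution. Every closed field $F$ between $K$ and $K(g)^{\alg}$ equals $K(gH)^{\alg}$ for some connected algebraic subgroup $H\leq G$ over $C_K$.
\end{lemma}

\begin{proof}
Let $H$ be the Galois group of $F(g)/F$. Then $K(gH)\subseteq F$, and both fields have transcendence degree $\dim G-\dim H$ over $K$.
\end{proof}

\begin{definition}
A \emph{homogeneous space} is a pair $(G,X)$ where $G$ is a connected algebraic group acting faithfully and transitively on the variety $X$. Suppose $K$ is closed and $(G,X)$ is over $C_K$. We call $L/K$ a \emph{$(G,X)$-extension} if $L=K(gx)^{\alg}$, where $x\in X(C_K)$ and $g$ is a solution of some $A\in\g(K)$ that is full over $K$.
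\end{definition}

Here $\tp(gx/K)$ is internal of rank $\dim X$, and its binding group action is definably isomorphic to that of $G(\C)$ on $X(\C)$. Conversely, every almost internal extension $L/K$ with $C_L=C_K$ is of this form. This standard fact follows from Lemma 2.2 of \cite{jin}, Section 2 of \cite{jm}, and Kolchin's theorem that strongly normal extensions of algebraically closed fields are generated by solutions of full equations. In an analysis by reductions all new constants lie in $K_1$, so each later step is a $(G,X)$-extension for a homogeneous space over $C_{K_1}$.

\section{Omitted values}\label{somit}
\noindent
We intend to control Galois groups by placing poles along hypersurfaces $f=c$. The difficulty is that the locus of a forking extension may miss these hypersurfaces. We show that finitely many values $c$ can be chosen so that no locus on which $f$ varies misses them all. As in Pillay and Ziegler \cite{pz}, we exploit the linear differential equations satisfied by jets. Rings $\kappa[[z]]$ and $\kappa((z))$ carry the derivation $d/dz$.

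\begin{lemma}\label{taylor}
Let $R$ be a noetherian differential domain containing $\Q$, and $u\in R$ a nonunit such that $\delta u$ is a unit. There are an algebraically closed field $\kappa$ and a differential embedding $\tau:R\to\kappa[[z]]$ with $\ord\tau(u)=1$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a prime minimal over $u$; it has height one. Let $\kappa$ be an algebraically closed field containing $R/\mathfrak p$, and let $\tau(r)=\sum_n(\delta^nr\bmod\mathfrak p)z^n/n!$ be the Taylor homomorphism. Then $\ord\tau(u)=1$. The kernel of $\tau$ is a prime contained in $\mathfrak p$ and not containing $u$, so it is zero.
\end{proof}

\begin{proposition}\label{omit}
Let $k$ be closed, let $R\subseteq\U$ be a differential ring that is finitely generated as a $k$-algebra, and let $f\in R\setminus k$ with $\delta f$ a unit of $R$. Every infinite $\Sigma\subseteq\Z$ has a finite subset $\Sigma_0$ with the following property: for every closed $M\supseteq k$ with $f\notin M$, there is $c\in\Sigma_0$ such that $f-c$ is not a unit of the ring $M[R]$.
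\end{proposition}

\begin{proof}
Let $\OO$ be the union of the finitely generated $R$-submodules of $\U$ that are stable under $\delta$. It is a differential ring containing $R$ and $\C$. As $R$ is noetherian, each element of $\OO$ satisfies a monic homogeneous linear differential equation over $R$. By an \emph{expansion at $c$} we mean a differential embedding $\tau:\OO\to\kappa[[z]]$, for some field $\kappa$, with $\ord\tau(f-c)=1$.

\smallskip
Step 1. \emph{If $0\neq y\in\OO$, then for all but finitely many $c\in\Z$ there is an expansion $\tau$ at $c$ with $\ord\tau(y)=0$.}

The differential ring $R'=R[y^{-1},y,\delta y,\dots]$ is a finitely generated $k$-algebra, and $f$ is transcendental over $k$. By Chevalley's theorem, $f-c$ is a nonunit of $R'$ for all but finitely many $c$. For such $c$, use Lemma \ref{taylor} to view $R'$ inside some $\kappa_0[[z]]$, with $f-c$ of order one. The unit $y$ has order zero. Amalgamate $\U$ and $\kappa_0((z))$ over the fraction field of $R'$ into a differential field, and let $\kappa$ be its field of constants. A monic linear equation over $\kappa_0[[z]]$ has a fundamental system of solutions in $\kappa_0[[z]]$. So $\OO$ lies in the ring generated by $\kappa$ and $\kappa_0[[z]]$. By linear disjointness of constants this ring is $\kappa\otimes_{\kappa_0}\kappa_0[[z]]$, which embeds in $\kappa[[z]]$.

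\smallskip
Step 2. \emph{The choice of $\Sigma_0$.}

Write $R=k[r_1,\dots,r_m]$ and $\delta r_i=P_i(r)$ with $P_i$ polynomials over $k$. If $\partial:R\to\U$ is a $k$-linear derivation commuting with $\delta$, then
$$\delta(\partial r_i)=\sum_j\frac{\partial P_i}{\partial x_j}(r)\,\partial r_j.$$
Hence these derivations form a finite-dimensional $\C$-vector space, and they take values in $\OO$. Let $Y\subseteq\OO$ be the space of their values at $f$. Let $Y_c$ be the set of $y\in Y$ such that $\ord\tau(y)>0$ for every expansion $\tau$ at $c$. This is a $\C$-subspace, and $\bigcap_{c\in\Sigma}Y_c=0$ by Step 1. Choose a finite $\Sigma_0\subseteq\Sigma$ with $\bigcap_{c\in\Sigma_0}Y_c=0$.

\smallskip
Now fix $M$ as in the statement, and let $\delta$ act coefficientwise on $\U[[\epsilon]]$.

\smallskip
Step 3. \emph{There is a differential $M$-algebra homomorphism $\phi=\sum_n\phi_n\epsilon^n$ from $M[R]$ to $\U[[\epsilon]]$ such that $\phi_0$ is the inclusion, $\phi_1(f)\neq0$, and $\phi_n(R)\subseteq\OO$ for all $n$.}

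Let $N$ be the fraction field of $M[R]$, and $x=(x_1,\dots,x_e)$ a transcendence basis of $N/M$ with $x_1=f$. By Hensel's lemma, any assignment $x\mapsto x+\sum_{n\geq1}v_n\epsilon^n$, with $v_n\in\U^e$, extends uniquely to an $M$-homomorphism $\phi:N\to\U[[\epsilon]]$ lifting the inclusion. It commutes with $\delta$ iff $\delta\phi(x)=\phi(\delta x)$. In degree $n$ this condition reads
$$\delta v_n=Jv_n+q_n(v_1,\dots,v_{n-1}),$$
where $J=(\partial(\delta x_i)/\partial x_j)$, the $q_n$ are polynomial maps over $N$, and $q_1=0$. These linear equations can be solved successively in $\U$. The first has a fundamental matrix, so we can give $v_1$ a nonzero first coordinate.

The $R$-module spanned by $\phi_n(R)$ is stable under $\delta$. By Taylor's formula it lies in the $R$-span of the finitely many monomials of degree at most $n$ in the $\phi_j(r_i)$, $j\leq n$. So it is finitely generated, and $\phi_n(R)\subseteq\OO$.

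\smallskip
Step 4. \emph{Conclusion.}

Since $y:=\phi_1(f)$ is a nonzero element of $Y$, there are $c\in\Sigma_0$ and an expansion $\tau$ at $c$ with $\ord\tau(y)=0$. Extend $\ord\circ\tau$ to a valuation on the fraction field $Q$ of $\OO$. Put $u=f-c$, and suppose that $u^{-1}=\sum_i\mu_is_i$, a finite sum with $\mu_i\in M$ and $s_i\in R$. Then
$$\phi(u)^{-1}=\sum_i\mu_i\phi(s_i).$$
The series $\phi(u)^{-1}$ and $\phi(s_i)$ have coefficients in $Q$. Applying a $Q$-linear projection $\U\to Q$ to each coefficient, we get the same identity with the $\mu_i$ replaced by elements of $Q$. As $\phi(s_i)\in\OO[[\epsilon]]$, the valuations of the coefficients of $\phi(u)^{-1}$ are therefore bounded below. But the coefficient of $\epsilon^n$ lies in $(-y)^nu^{-n-1}+u^{-n}\OO$, and so has valuation $-n-1$. This contradiction shows that $u$ is not a unit of $M[R]$.
\end{proof}

\section{Equations that remain full}\label{sfull}
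\noindent
We next need a finite list of singularities that no proper subgroup can accommodate. Forcing a large Galois group by local data is a familiar method; see Cook, Mitschi and Singer \cite{cms}. The double pole below is built from Kostant's cyclic element \cite{kostant}, as in the connection of Frenkel and Gross \cite{fg}.

\begin{lemma}\label{poles}
Let $G$ be a connected algebraic group over an algebraically closed field $C$ of characteristic zero. There are $\Pi_1,\dots,\Pi_s\in z^{-1}\g[z^{-1}]$ with the following property. Suppose $\kappa\supseteq C$ is algebraically closed, $H\leq G$ is an algebraic subgroup over $\kappa$, and for each $j$ some element of $\Pi_j+\g(\kappa[[z]])$ has a horizontal point in $(G/H)(\kappa((z)))$. Then $H=G$.
\end{lemma}

\begin{proof}
Assume first that $G$ is linear. Let $V$ be its unipotent radical, and identify $\bar G=G/V$ with a Levi subgroup. Fix a maximal torus and a Borel subgroup $T\leq B\leq\bar G$, and root vectors $e_\alpha$. Put $e=\sum e_\alpha$, summed over the simple roots, and $e'=\sum e_{-\theta}$, summed over the highest roots $\theta$ of the simple factors. Then $e$ is regular nilpotent. Recall from \cite{kostant} that a regular nilpotent element lies in a unique Borel subalgebra, and has a nonzero component in each simple root space for any choice of maximal torus in that Borel. Choose $\xi_0\in\Lie T$ with $d\chi(\xi_0)\notin\Q$ for every nontrivial character $\chi$ of $T$, and a basis $\nu_1,\dots,\nu_m$ of $\mathfrak v=\Lie V$. Our list is
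$$\frac{\xi_0}z,\qquad\frac ez,\qquad\frac{\nu_1}z,\ \dots,\ \frac{\nu_m}z,\qquad\frac e{z^2}+\frac{e'}z.$$
Let $H$ be as in the statement.

\smallskip
Step 1. \emph{$H$ contains a conjugate of $T$, and $\Lie H$ contains conjugates of $e$ and of each $\nu_i$.}

Let $\xi$ be one of $\xi_0,e,\nu_i$. Gauge transformation by $\exp(z^n\eta)$, where $n\geq1$, changes an element of $\xi/z+\g(\kappa[[z]])$ by $z^{n-1}(n-\operatorname{ad}\xi)\eta$ plus higher terms. Each $n-\operatorname{ad}\xi$ is invertible, so a convergent product of such transformations removes the regular part. Thus $\xi/z$ itself has a horizontal point $x$ over $\kappa((z))$.

Let $D$ be $T$ if $\xi=\xi_0$, and $\exp(\kappa\xi)$ otherwise. The equation $\ld y=\xi/z$ on $D$ has Galois group $D$ over $\kappa((z))$, because logarithmic derivatives of Laurent series have integer residues and $1/z$ has no primitive. Take a solution $y$ in a Picard--Vessiot extension. Then $x=yx_0$ with $x_0\in(G/H)(\kappa)$. Since $x$ is Galois invariant, $D$ fixes $x_0$, as required.

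\smallskip
Step 2. \emph{The image $\bar H$ of $H$ in $\bar G$ is parabolic.}

By Step 1, some Borel subgroup $B'$ of the identity component of $\bar H$ has a regular nilpotent element in its Lie algebra, and a maximal torus $T'$ of $B'$ is maximal in $\bar G$. Let $B''\supseteq B'$ be a Borel subgroup of $\bar G$. Being $T'$-stable, $\Lie B'$ contains all the simple root spaces of $(B'',T')$. So $B'=B''$.

\smallskip
Step 3. \emph{$\bar H=\bar G$.}

Some $A\in e/z^2+e'/z+(\Lie\bar G)(\kappa[[z]])$ has a horizontal point $x$ in $\bar G/\bar H$. This variety is projective, so $x$ is a $\kappa[[z]]$-point. By smoothness of the orbit map, $x=h\,x(0)$ with $h\in\bar G(\kappa[[z]])$ and $h(0)=1$. Let $\mathfrak q$ be the Lie algebra of the stabiliser of $x(0)$, a parabolic subalgebra. As $x(0)$ is horizontal for $h^{-1}[A]$, all coefficients of $h^{-1}[A]$ lie in $\mathfrak q$. Its polar part is $e/z^2+(e'+[\eta,e])/z$ for some $\eta$. From $e\in\mathfrak q$ we get $\Lie B\subseteq\mathfrak q$, so $\mathfrak q$ is $T$-stable. The element $[\eta,e]$ has no component of weight $-\theta$, so every $e_{-\theta}$ lies in $\mathfrak q$. Hence $\mathfrak q=\Lie\bar G$.

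\smallskip
Step 4. \emph{$H=G$.}

The image of $\mathfrak v\cap\Lie H$ in $\mathfrak v/[\mathfrak v,\mathfrak v]$ is stable under $H$ and under $V$, which acts trivially. So it is stable under $HV=G$. It contains a conjugate of the image of each $\nu_i$, and hence is everything. Since $\mathfrak v$ is nilpotent, $\mathfrak v\subseteq\Lie H$, and $H=G$.

\smallskip
For general $G$ we use the theorems of Chevalley and Rosenlicht \cite{rosenlicht}: there is a connected linear normal subgroup $G_{\aff}$ such that $G/G_{\aff}$ is an abelian variety, and $G=ZG_{\aff}$ where $Z$ is the connected centre. Take the list for $G_{\aff}$, together with $\xi/z$ for $\xi$ in a basis of $\g$.

A $\kappa((z))$-point of the abelian variety $G/HG_{\aff}$ is a $\kappa[[z]]$-point, so its logarithmic derivative has no pole. Hence each basis vector $\xi$ maps to zero in the Lie algebra of this quotient, and $G_{\aff}$ is transitive on $G/H$. Now let $\Pi$ be in the list for $G_{\aff}$ and $A\in\Pi+\g(\kappa[[z]])$. Write $A=A'+A''$ with $A'\in\Pi+(\Lie G_{\aff})(\kappa[[z]])$ and $A''\in(\Lie Z)(\kappa[[z]])$. The nonsingular equation $\ld h=-A''$ has a solution in $Z(\kappa[[z]])$, and $h[A]=A'$. So the linear case applies to $G/H=G_{\aff}/(H\cap G_{\aff})$, and shows that it is a point.
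\end{proof}

\begin{theorem}\label{full}
Let $k\subsetneq K\subseteq E$ be closed fields with $\td(E/k)$ finite and $K\not\subseteq\C$. Let $G$ be a connected algebraic group over $C_K$. There is $A\in\g(K)$ that is full over $\acl(ME)$ for every closed field $M\supseteq k$ with $K\not\subseteq M$.
\end{theorem}

\begin{proof}
By Pogudin's theorem \cite{pogudin}, a finitely generated differential field extension of finite transcendence degree that contains a nonconstant is generated by one element. So $K=\acl(kf)$ for some element $f$. We may assume $\delta f\neq0$: otherwise $k$ contains a nonconstant, which we add to $f$.

The differential field generated over $k$ by $f$ and a transcendence basis of $E/k$ is finitely generated as a field. Taking field generators that include $f$ and $\delta f$, and inverting finitely many elements, we obtain a differential ring $R$, finitely generated as a $k$-algebra, such that $f,1/\delta f\in R$ and $E=\acl(R)$.

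Let $\Pi_1,\dots,\Pi_s$ be given by Lemma \ref{poles}. Applying Proposition \ref{omit} to $s$ disjoint infinite sets of integers gives disjoint finite sets $\Sigma_1,\dots,\Sigma_s$. Set
$$\omega(x)=\sum_{j=1}^s\sum_{c\in\Sigma_j}\Pi_j(x-c),\qquad A=\omega(f)\,\delta f.$$

Let $M$ be as in the statement, so that $f\notin M$. Let $N_0$ be the fraction field of $M[R]$, let $C'=C_{N_0}^{\alg}$, and let $N=N_0C'\cong N_0\otimes_{C_{N_0}}C'$. Then $N^{\alg}=\acl(ME)$ has constants $C'$. In particular $C_K\subseteq C'$ and $A\in\g(N)$. By Fact \ref{kolchin}, the Galois group $H$ of $A$ over $N$ is defined over $C'$, and $G/H$ has a horizontal $N$-point.

Fix $j$. There is $c\in\Sigma_j$ such that $f-c$ is a nonunit of the noetherian ring $M[R]$. Lemma \ref{taylor} gives an embedding $\tau:N_0\to\kappa_j((z))$ for which $w=\tau(f-c)$ has order one. As $\kappa_j$ is algebraically closed, $\tau$ extends to $N$, and makes $\kappa_j$ an extension of $C'$. Now $\kappa_j((z))=\kappa_j((w))$ and $d/dz=\tau(\delta f)\,d/dw$. So with respect to $d/dw$, the image of our point is horizontal for
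$$\omega(c+w)\in\Pi_j(w)+\g(\kappa_j[[w]]).$$
Embedding all the $\kappa_j$ over $C'$ in one algebraically closed field, we conclude from Lemma \ref{poles} that $H=G$. Thus $A$ is full over $N$, and hence over $N^{\alg}$.
\end{proof}

\section{Binding groups of canonical analyses}\label{scan}
\noindent
Theorem \ref{full} lets us add an arbitrary step on top of an extension, in such a way that no part of the new step becomes almost internal any earlier.

\begin{lemma}\label{step}
Let $k\subsetneq K$ be closed fields with $\td(K/k)$ finite and $K\not\subseteq\C$, and let $(G,X)$ be a homogeneous space over $C_K$ of positive dimension. There is a $(G,X)$-extension $L/K$ such that:
\begin{enumerate}[label=(\roman*)]
\item if $b\in L\setminus K$ is almost internal over a closed field $F\supseteq k$, then $K\subseteq F$;
\item every closed field between $k$ and $L$ is comparable with $K$;
\item appending $L$ to a canonical analysis of $K/k$ gives a canonical analysis.
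\end{enumerate}
\end{lemma}

\begin{proof}
Take $A$ from Theorem \ref{full} with $E=K$, a solution $g$, and $x\in X(C_K)$. Then $A$ is full over $K$ (take $M=k$), and we set $L=K(gx)^{\alg}$.

For (i), let $M\supseteq F$ be a model independent from $L$ over $F$ with $b\in\acl(M\C)$. If $K\not\subseteq F$ then $K\not\subseteq M$, so $g$ is generic over $MK\C$. Then $L$ is free from $MK\C$ over $K$, which forces $b\in K$, a contradiction. Part (ii) follows, since elements of $F$ are almost internal over $F$. By (i), the coreduction of $L$ over $k$ is $K$. Also by (i), if $k\subseteq F\subsetneq K$ then $L$ and $K$ have the same reduction over $F$. Now (iii) follows from Fact \ref{jinfact}.
\end{proof}

The case $K\subseteq\C$ is different, and involves commutative groups only. We use the following standard properties of semiabelian varieties in characteristic zero. They have only countably many algebraic subgroups. The group of homomorphisms between two of them is finitely generated, and does not grow under extension of an algebraically closed ground field; we call the last property \emph{rigidity}.

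Say that a semiabelian variety $S$ over $\C$, or a pair $(S,A)$ with $A\in(\Lie S)(\C)$, \emph{descends} to a closed field $F\subseteq\C$ if it is isomorphic over $\C$ to one defined over $F$. For closed $k\subseteq\C$ there is a smallest closed field $k_S\supseteq k$ to which $S$ descends. It is the algebraic closure of the field generated over $k$ by the moduli point of the abelian quotient of $S$, with any polarisation, and by the points of the dual abelian variety that classify the extension. We also note:
\begin{equation}\label{desc}
\parbox{0.85\textwidth}{if a pair descends to closed fields $F_1$ and $F_2$ that are free over a common closed subfield $F_0$, then it descends to $F_0$.}
\end{equation}
Indeed, the existence of an isomorphism of a given complexity between the two forms is a first-order condition in the field $\C$, and the type of $F_2$ over $F_1$ is finitely satisfiable in $F_0$.

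\begin{lemma}\label{const}
Let $G$ be a connected commutative algebraic group over a closed field $K\subseteq\C$, let $A\in\g(K)$ be full over $K$, and let $g$ be a solution. Let $S$ be the maximal semiabelian quotient of $G$, and $\bar A$ the image of $A$ in $\Lie S$. For any model $M$, we have $g\in\acl(M\C)$ iff $(S,\bar A)$ descends to $C_M$.
\end{lemma}

\begin{proof}
Suppose the pair descends to $C_M$. Then $\bar A$ has a solution in $S(\Lambda)$, where $\Lambda$ is the ring $M[\C]$. The kernel $V$ of $G\to S$ is a vector group, and $V$-torsors over affine schemes are trivial, so this solution lifts to $h\in G(\Lambda)$. Now $A-\ld h\in(\Lie V)(\Lambda)$. Since $\delta$ is surjective on $M$, it is surjective on $\Lambda$, so $A-\ld h=\ld v$ for some $v\in V(\Lambda)$. Hence $g\in hvG(\C)$ is rational over $M\C$.

Conversely, suppose $g\in\acl(M\C)$. Its image $\bar g$ in $S$ is algebraic over the field $\C(m)$ for some finite tuple $m$ from $M$. Let $(S_i,A_i,g_i)_{i<\omega_1}$ be a Morley sequence of conjugates of $(S,\bar A,\bar g)$ over $M$. All the $g_i$ are algebraic over $\C(m)$, so there is a finite set $I$ such that all of them are algebraic over $\C(g_i:i\in I)$.

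For finite $J$, let $H_J\leq\prod_{i\in J}S_i$ be the smallest algebraic subgroup whose Lie algebra contains $A_J=(A_i)_{i\in J}$. By Fact \ref{kolchin}, $\dim H_J=\td(\C(g_i:i\in J)/\C)$. So for $j\notin I$ the projection $H_{I\cup\{j\}}\to H_I$ is an isogeny. The projection to $S_j$ is onto, by fullness. We obtain a surjective homomorphism $\psi_j:H_I\to S_j$ and an integer $n_j\geq1$ with $d\psi_j(A_I)=n_jA_j$.

The isomorphism class of $(S_j,A_j)$ is determined by $(\ker\psi_j,n_j)$, for which there are only countably many possibilities. So two of these pairs are isomorphic. Their parameters are constants independent over $M$, and hence over $C_M$. By \eqref{desc} they descend to $C_M$, and so does their conjugate $(S,\bar A)$.
\end{proof}

\begin{theorem}\label{groups}
Let $k\subsetneq K_1$ be an almost internal extension of closed fields, let $\ell\geq2$, and let $(G_2,X_2),\dots,(G_\ell,X_\ell)$ be homogeneous spaces over $C_{K_1}$ of positive dimension. Consider canonical analyses $k\subset K_1\subset\dots\subset K_\ell$ in which $K_i/K_{i-1}$ is a $(G_i,X_i)$-extension for each $i\geq2$.
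\begin{enumerate}[label=(\alph*)]
\item If $K_1\not\subseteq\C$, such an analysis always exists. It can be chosen so that every closed field between $k$ and $K_\ell$ is comparable with every $K_i$.
\item If $K_1\subseteq\C$, such an analysis exists if and only if $G_2$ is commutative, has no quotient isomorphic to $\mathbb G_a$, and its maximal semiabelian quotient $S$ satisfies $\td(K_1/k_S)\leq\dim S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows by applying Lemma \ref{step} repeatedly. For (b), write $G=G_2$.

Suppose the analysis exists. Then $K_1$ is both the reduction and the coreduction of $K_2$ over $k$. Let $A$ and $g$ witness that $K_2/K_1$ is a $(G,X_2)$-extension. By Fact \ref{kolchin}, $G$ is commutative. So it acts freely on $X_2$, and $K_2=K_1(g)^{\alg}$. If $\pi:G\to\mathbb G_a$ were surjective, then $d\pi(A)\neq0$ by fullness, and $t=\pi(g)/d\pi(A)$ would satisfy $\delta t=1$. This would be an element of $K_2\setminus K_1$ internal over $k$, which is impossible. Next take $S$ to be defined over $k_S\subseteq K_1$, and let $F=k_S(\bar A)^{\alg}$. By Lemma \ref{const}, $K_2/F$ is almost internal. So $F=K_1$, which gives the inequality.

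Conversely, assume the three conditions. It suffices to construct $K_2$, for then $K_2\not\subseteq\C$ and Lemma \ref{step} supplies the remaining steps. Take $S$ over $k_S$. Let $\mathcal B$ be a finite set of representatives, over $k_S$, for the isogeny classes of those quotients of $S$ that are $\mathbb G_m$ or simple abelian varieties. Choose each representative over $k$ whenever its class has a member that descends to $k$. Since $\mathbb G_a$ is not a quotient of $G$, every nontrivial quotient of $G$ maps onto some $B\in\mathcal B$, and the resulting map $G\to B$ factors through $S$.

There is a field $F_0\subseteq k_S$, finitely generated over $k$, over which $S$, the $B\in\mathcal B$, and all homomorphisms $S\to B$ are defined. As $K_1\neq k$ is algebraically closed, $[K_1:F_0]$ is infinite. So, with $n=\dim S$, we can choose $\alpha_1,\dots,\alpha_n\in K_1$ that include a transcendence basis of $K_1/k_S$ and are such that $1,\alpha_1,\dots,\alpha_n$ are linearly independent over $F_0$. Let $\bar A$ have these coordinates in an $F_0$-basis of $\Lie S$, and lift it to $A\in\g(K_1)$.

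For every surjection $\pi:G\to B$ with $B\in\mathcal B$ we then have $d\pi(A)\notin(\Lie B)(F_0)$. This has two consequences. First, $d\pi(A)\neq0$ for all such $\pi$, so $A$ is full over $K_1$ by Fact \ref{kolchin}. Secondly, $(B,d\pi(A))$ does not descend to $k$: otherwise $B$ would be defined over $k$, and rigidity would give $d\pi(A)\in(\Lie B)(k)$. Let $g$ be a solution of $A$, and $K_2=K_1(g)^{\alg}$.

The reduction of $K_2$ over $k$ contains $K_1$. If it were larger, then by Lemma \ref{interm} it would contain some $\pi(g)$. So $\pi(g)\in\acl(M\C)$ for a model $M\supseteq k$ independent from $K_1$ over $k$. By Lemma \ref{const}, $(B,d\pi(A))$ would descend to $C_M$ as well as to $K_1$, and hence to $k$ by \eqref{desc}. So the reduction is $K_1$.

Let $F\subseteq K_1$ be the coreduction of $K_2$ over $k$. Then $g\in\acl(M\C)$ for a model $M\supseteq F$ independent from $K_1$ over $F$. In the same way, $(S,\bar A)$ descends to $F$. So $k_S\subseteq F$, and by rigidity all the $\alpha_i$ lie in $F$. Hence $F=K_1$, and $k\subset K_1\subset K_2$ is canonical.
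\end{proof}

\begin{example}
Suppose $K_1\subseteq\C$ and $\dim X_2=1$. Then $G_2=\mathbb G_a$ is excluded. If $G_2=\mathbb G_m$, as for $\delta(\delta x/x)=0$, the first step must have rank one. If $G_2$ is an elliptic curve whose $j$-invariant is not in $k$, the first step can have rank one or two, but no more. In particular, the hypothesis $K\not\subseteq\C$ cannot be dropped from Theorem \ref{full}.
\end{example}

\section{A construction from a partial order}\label{sposet}
\noindent
Let $P$ be a finite partial order and $w:P\to\Z_{>0}$ a weight function. We construct a type over $\Q^{\alg}$ all of whose analyses can be read off from $(P,w)$. The building blocks are logarithmic differential equations on simple abelian varieties, whose role as types with no intermediate closed fields is studied in \cite{jm}.

Choose pairwise nonisogenous simple abelian varieties $G_v$ over $\Q^{\alg}$, for $v\in P$, with $\dim G_v=w(v)$. This is possible by the theory of complex multiplication \cite{shimura}: there are infinitely many CM fields of degree $2n$ with no proper CM subfield, and each is the endomorphism algebra of a simple abelian variety of dimension $n$ over $\Q^{\alg}$. The connected algebraic subgroups of $\prod_vG_v$ are then exactly the subproducts.

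Enumerate $P$ compatibly with its order, listing the minimal elements first. Along this enumeration we define closed fields
$$K_v:=\Q^{\alg}(g_u:u<v)^{\alg},$$
elements $A_v\in(\Lie G_v)(K_v)$, and solutions $g_v$ of $A_v$. If $v$ is minimal, $A_v$ is any nonzero vector. Otherwise $K_v\not\subseteq\C$, and we obtain $A_v$ from Theorem \ref{full}, with $k=\Q^{\alg}$, $K=K_v$, and $E$ the closed field generated by \emph{all} the previously listed $g_u$.

The tuple $(g_v)_{v\in P}$ is generic in $\prod_vG_v$ over $\C$. For the minimal elements taken together this is the last assertion of Fact \ref{kolchin}, and for each later element it is Theorem \ref{full} with $M=\Q^{\alg}$.

For a downset $I\subseteq P$, let $L_I=\Q^{\alg}(g_v:v\in I)^{\alg}$, a closed field, and put $L=L_P$. For any closed field $F$, consider the downset
$$J(F):=\{v\in P:K_v\subseteq F\}.$$

\begin{lemma}\label{key}
Let $F$ be any closed field.
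\begin{enumerate}[label=(\roman*)]
\item $g_v$ is almost internal over $F$ iff $v\in J(F)$.
\item The reduction of $\acl(FL)$ over $F$ is $\acl(FL_{J(F)})$.
\item If $F\subseteq L$ then $F\subseteq L_{J(F)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M\supseteq F$ be any model independent from $L$ over $F$, so that $J(M)=J(F)=:J$. If $v\in J$, then $A_v$ has a solution in $M$, so $g_v$ is rational over $M\C$. If $v\notin J$, then $v$ is not minimal and $K_v\not\subseteq M$. By the choice of $A_v$, the point $g_v$ is then generic over $M\C$ together with all the previously listed $g_u$.

Hence $L_J\subseteq\acl(M\C)$, while $(g_v)_{v\notin J}$ is generic over $\acl(M\C)$. This gives (i), as well as the equalities
$$\acl(FL)\cap\acl(M\C)=\acl(FL_J),\qquad L\cap\acl(M\C)=L_J.$$
The first gives (ii) and the second gives (iii).
\end{proof}

For a downset $I$, let $I^+$ be the set of $v$ all of whose strict predecessors lie in $I$, and let $I^-$ be the set of elements strictly below some element of $I$.

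\begin{theorem}\label{poset}
The map $I\mapsto L_I$ is an isomorphism from the lattice of downsets of $P$ onto the lattice of all closed subfields of $L$. For downsets $I\subseteq J$, the extension $L_J/L_I$ is analysable of $U$-rank $\sum_{v\in J\setminus I}w(v)$, and it is almost internal iff $J\setminus I$ is an antichain.
\end{theorem}

\begin{proof}
By genericity of $(g_v)$, we have $L_I\subseteq L_J$ iff $I\subseteq J$. So $J(L_I)=I^+$. By Lemma \ref{key}(i), $L_J/L_I$ is almost internal iff $J\subseteq I^+$, that is, iff $J\setminus I$ is an antichain. Adding one element at a time shows analysability, and the rank is then the transcendence degree.

It remains to show that every closed $F\subseteq L$ is in the image. Let $I$ be the largest downset with $L_I\subseteq F$. Then $J(F)=I^+$, so $L_I\subseteq F\subseteq L_{I^+}$ by Lemma \ref{key}(iii). The tuple $(A_v)_{v\in I^+\setminus I}$ is defined over $L_I$, and it is full over $L_I$ because $(g_v)_{v\in P}$ is generic over $\C$. By Lemma \ref{interm} and the description of connected subgroups, $F$ is the algebraic closure of $L_I$ together with some of the $g_v$, $v\in I^+\setminus I$. By the maximality of $I$ none of them occurs, and $F=L_I$.
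\end{proof}

By Birkhoff's theorem, every finite distributive lattice is obtained in this way. Taking $P$ to be a chain, we get:

\begin{corollary}\label{unique}
For any positive integers $n_1,\dots,n_\ell$ there is a type over $\Q^{\alg}$ that has, up to interalgebraicity, exactly one nondegenerate analysis in the constants, and this analysis has $U$-type $(n_1,\dots,n_\ell)$. Its terms are the only algebraically closed subsets of the algebraic closure of a realisation.
\end{corollary}

\section{Comparing reductions and coreductions}\label{spairs}
\noindent
Let $L/k$ be analysable of finite rank, with $(\Kr_i)_{i\leq\ell}$ and $(\Kc_j)_{j\leq\ell}$ as in Fact \ref{jinfact}. The ranks $\rho_{ij}=U(\Kr_i\Kc_j/k)$ record how the two analyses lie relative to each other. We encode them in the $\ell\times\ell$ \emph{position matrix} with entries
\begin{equation}\label{dij}
\begin{split}
d_{ij}&=\rho_{i,j-1}+\rho_{i-1,j}-\rho_{ij}-\rho_{i-1,j-1}\\
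&=U(\Kr_i/\Kr_{i-1}\Kc_{j-1})-U(\Kr_i/\Kr_{i-1}\Kc_j).
\end{split}
\end{equation}
By telescoping, its row sums form the $U$-type of the analysis by reductions, and its column sums form that of the analysis by coreductions.

\begin{proposition}\label{matrix}
Over any closed field $k$, the position matrices are exactly the upper triangular matrices of nonnegative integers with positive diagonal.
\end{proposition}

\begin{proof}
The second expression in \eqref{dij} is nonnegative, and it vanishes for $j<i$ because then $\Kc_j\subseteq\Kr_{i-1}$. For $j=i$ it equals $U(\Kc_i/\Kr_{i-1})$. If this were zero then
$$\Kr_0,\ \dots,\ \Kr_{i-1},\ \acl(\Kr_{i-1}\Kc_{i+1}),\ \dots,\ \acl(\Kr_{i-1}\Kc_\ell)$$
would be an analysis of length $\ell-1$. So the conditions are necessary.

Given such a matrix $(d_{ij})$, let $P=\{(i,j):d_{ij}>0\}$, with $w(i,j)=d_{ij}$, and declare $(i,j)<(i',j')$ iff $j<i'$. This is a partial order because $i\leq j$ on $P$. Let $L$ be as in Section \ref{sposet}. Replacing it by a conjugate, we may assume it is independent from $k$ over $\Q^{\alg}$. Put $L'_I=\acl(kL_I)$. Then $J(L'_I)=I^+$, so by Lemma \ref{key}(ii) the reduction of $L'_P$ over $L'_I$ is $L'_{I^+}$. By Lemma \ref{key}(i), the coreduction of $L'_I$ over $k$ is $L'_{I^-}$.

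Let $I_t=\{(i,j)\in P:i\leq t\}$ and $J_t=\{(i,j)\in P:j\leq t\}$. Since $P$ contains every $(t,t)$, we have $I_{t-1}^+=I_t$ and $J_t^-=J_{t-1}$ for $1\leq t\leq\ell$. So the two analyses of $L'_P/k$ are $\Kr_t=L'_{I_t}$ and $\Kc_t=L'_{J_t}$. Therefore $U(\Kr_i/\Kr_{i-1}\Kc_j)=\sum_{j'>j}d_{ij'}$, and the position matrix is $(d_{ij})$.
\end{proof}

\begin{theorem}\label{pairs}
Let $k$ be a closed field, and let $(n_1,\dots,n_\ell)$ and $(m_1,\dots,m_\ell)$ be sequences of positive integers. There is a type over $k$ whose analyses by reductions and by coreductions have these $U$-types, respectively, if and only if
$$m_1+\dots+m_t\leq n_1+\dots+n_t\quad\text{for all }t\leq\ell,\text{ with equality for }t=\ell.$$
\end{theorem}

\begin{proof}
Necessity follows from $\Kc_t\subseteq\Kr_t$ and $\Kc_\ell=\Kr_\ell$. Conversely, put $N_t=\sum_{i\leq t}(n_i-1)$ and $M_t=\sum_{i\leq t}(m_i-1)$. Let $d_{ij}$ be the length of the interval $(N_{i-1},N_i]\cap(M_{j-1},M_j]$, increased by one if $i=j$. As $N_\ell=M_\ell$, the row sums are the $n_i$ and the column sums are the $m_j$. If $j<i$ then $M_j\leq N_j\leq N_{i-1}$, so $d_{ij}=0$. Proposition \ref{matrix} now provides the required type.
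\end{proof}

\end{document}
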